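\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\delta x}
\newcommand{\dt}{\delta t}
\newcommand{\smes}{\mathcal{S}_{\mathcal{M}}}

\title{A direct convergence proof for a Lax--Friedrichs scheme
for one-dimensional aggregation equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Lax--Friedrichs scheme of James and Vauchelet for the
attractive aggregation equation $\pa_t\rho+\pa_x(a(W'*\rho)\rho)=0$,
with a pointy potential $W$ and a nonlinear function $a$.
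A short proof of its convergence to the duality solution is given.
It consists of one Gronwall estimate on cumulative distribution functions,
obtained by Oleinik's adjoint method. No compactness argument, entropy
inequality or uniqueness theorem is needed. The same estimate shows that the
error in the Wasserstein distance is $O(\sqrt{\dx})$. Examples show that this
order is sharp, and that the corrections we make to the printed form of the
scheme are necessary.
\end{abstract}

\section{Introduction}

The subject of this note is the convergence of a finite volume scheme for the
aggregation equation on the real line,
\begin{equation}\label{agg}
\pa_t\rho+\pa_x\big(a(W'*\rho)\rho\big)=0,\qquad \rho(0)=\rho^{ini}.
\end{equation}
Here $\rho$ is the density of a population whose members interact through the
potential $W$. Nonlinear functions $a$ occur for instance in bacterial
chemotaxis \cite{JVchemo}. We work under the hypotheses of James and
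Vauchelet \cite{JV}.

\begin{definition}
A function $W\in C^1(\RR\setminus\{0\})$ is called a pointy attractive
potential when, as distributions,
\begin{equation}\label{hypW}
W''=-\delta_0+w,\qquad w\in C_b(\RR),\qquad w_0:=\|w\|_{L^1}<\infty .
\end{equation}
\end{definition}

\noindent The nonlinearity is required to satisfy
\begin{equation}\label{hypa}
a\in C^1(\RR),\qquad 0\le a'\le\alpha .
\end{equation}

Dirac masses may form in finite time, and the velocity then jumps exactly where
they sit. Global measure solutions were constructed as gradient flows in
\cite{CDFLS} when $a=\mathrm{id}$. For nonlinear $a$ they were constructed in
\cite{JVchemo,JVequiv}, by means of the duality solutions of Bouchut and James
\cite{BJ}. The main theorem of \cite{JV}, Theorem~2.5 there, states that a
Lax--Friedrichs scheme with a suitable discrete velocity converges to this
solution, beyond the blow-up time.

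The known proof has two parts. In the first, $BV$ estimates provide convergent
subsequences, and one passes to the limit in the flux. In the second, the limit
is identified by the uniqueness theorem of \cite{JVchemo,JVequiv}. That theorem
rests on entropy inequalities for $W'*\rho$, on Kru\v zkov's doubling of
variables, and on a coupled estimate for $W'*\rho$ and $w*\rho$ which uses a
Lipschitz bound on $w$; see the account in \cite[Section~4.3]{JVafter}, where
an upwind scheme is also studied. Compactness is likewise the method of
\cite{CFS} for a second order scheme. For $a=\mathrm{id}$, Delarue,
Lagouti\`ere and Vauchelet \cite{DLV} obtained the order $1/2$ in the quadratic
Wasserstein distance, in any dimension, by comparing upwind type schemes with
the Filippov flow.

Our purpose is to replace both parts of the known proof by a single elementary
estimate. Cumulative distribution functions are nondecreasing. For this reason
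the difference between the exact and the numerical one solves a linear equation
whose velocity is one-sided Lipschitz, and it suffices to test this equation
against a solution of the adjoint problem. This device is due to Oleinik
\cite{Ol}. Tadmor \cite{Ta} and Nessyahu and Tadmor \cite{NT} turned it into
error estimates for convex scalar conservation laws. When $w=0$ the
distribution function solves such a law (see \cite{BCDP,JVequiv}), and our
argument is essentially theirs. The cumulated masses and the one-sided bound on
the discrete velocity are already present in \cite{JV}.

Two observations make the method work for every $w$. First, the discrete
velocity of \cite{JV} is a cell average. The numerical flux is therefore the
exact average of a product involving only piecewise affine interpolants, to
which the ordinary chain rule applies. Second, we write both equations with the
regular part of the \emph{exact} field $W'*\rho$. No difference of nonlocal
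terms is then differentiated, and a bound on $w$ is enough.

The note is arranged in the following way. Section~\ref{sec:agg} recalls the
solution and the scheme, and contains the whole proof. The formulas printed in
\cite{JV} need small corrections, without which the convergence statement is
false. They are listed in Remark~\ref{rem:printed} and justified by the
examples of Section~\ref{sec:ex}. The kinetic model treated in the second half
of \cite{JV} is not considered here.

\section{Aggregation equation}\label{sec:agg}

\subsection{Duality solutions}

Fix $T>0$ and a nonnegative, compactly supported measure $\rho^{ini}$ of mass
$M$. Let $\smes$ be the space of curves from $[0,T]$ to the bounded measures
which are continuous for the topology $\sigma(\mathcal M_b,C_0)$. Convergence
in $\smes$ means that the integrals against each $\psi\in C_0(\RR)$ converge
uniformly on $[0,T]$. We set
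\[
A(s)=\int_0^s a,\qquad L=\alpha M\|w\|_\infty,\qquad H=\mathbf 1_{[0,\infty)} .
\]
By \eqref{hypW} we have $W'=K-H$, where $K$ is bounded, of class $C^1$, and
$K'=w$. This formula also fixes the value of $W'$ at $0$.

For compactly supported measures $\mu,\sigma\ge0$ of mass $M$, let
$F_\mu=H*\mu$ be the cumulative distribution function, and let
$d(\mu,\sigma)=\|F_\mu-F_\sigma\|_{L^1}$ be the Wasserstein distance of order
one. Since $\pa_x(K*\mu)=w*\mu$ and $K*(\mu-\sigma)=w*(F_\mu-F_\sigma)$,
\begin{equation}\label{K}
\|\pa_x(K*\mu)\|_\infty\le M\|w\|_\infty,\qquad
\|K*\mu-K*\sigma\|_\infty\le\|w\|_\infty\,d(\mu,\sigma).
\end{equation}

The conservative form of \eqref{agg} is
\begin{equation}\label{weak}
\pa_t\rho+\pa_xJ=0\ \text{ in }\mathcal D'((0,T)\times\RR),\qquad
J=-\pa_xA(W'*\rho)+a(W'*\rho)\,w*\rho .
\end{equation}
The solution to be approximated is the duality solution described in
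\cite[Theorem~2.2]{JV}, after \cite{JVequiv}. According to that statement, it
belongs to $\smes$, satisfies \eqref{weak}, and is the push-forward of
$\rho^{ini}$ by the Filippov flow of the bounded field $a(W'*\rho)$. In
particular it is a weak solution in the following sense. Nothing else about it
will be used, not even its uniqueness.

\begin{definition}\label{def:weak}
A weak solution is a curve $\rho\in\smes$ of nonnegative measures of mass $M$,
supported in a fixed compact set, which satisfies \eqref{weak} and
$\rho(0)=\rho^{ini}$.
\end{definition}

Given a weak solution, put $F(t)=F_{\rho(t)}$ and $V(t)=K*\rho(t)$, so that
$W'*\rho=V-F$ and $w*\rho=\pa_xV$. By \eqref{weak}, the distribution $\pa_tF+J$
does not depend on $x$. It vanishes to the left of the support, where $F=0$ and
$J=-\pa_xA(V)+a(V)\pa_xV=0$. Hence $\pa_tF+J=0$. For $0<\tau\le T$, a test
function $p\in C^1_c([0,\tau]\times\RR)$ and a bounded function $f$, we write
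$\iint$ for the integral over $(0,\tau)\times\RR$ and
\[
D(f,p)=\int_\RR (fp)(\tau,x)\,dx-\int_\RR (fp)(0,x)\,dx-\iint f\,\pa_tp .
\]
As $t\mapsto\int Fp\,dx$ is continuous, the equation $\pa_tF+J=0$ gives
\begin{equation}\label{eqF}
D(F,p)=-\iint\Big(A(V-F)\,\pa_xp+a(V-F)\,\pa_xV\,p\Big).
\end{equation}

\subsection{Numerical discretization}

Let $t_n=n\dt$, $x_i=x_0+i\dx$ and $I_i=[x_i,x_{i+1})$ for $i\in\ZZ$, and let
$\lambda=\dt/\dx$. The viscosity coefficient is any $c>0$ such that
\begin{equation}\label{defc}
|a(s)|\le c\qquad\text{for } |s|\le M\|W'\|_\infty .
\end{equation}
The choice in \cite{JV} is $c=\max\{|a(s)|:|s|\le M(1+w_0)\}$. Since the
oscillation of $W'$ is at most $1+w_0$, this choice satisfies \eqref{defc} when
$\inf W'\le0\le\sup W'$. Such is the case if $W$ is bounded from below, as
assumed in \cite{JV}, or if $W$ is even.

The scheme starts from $\rho_i^0=\rho^{ini}(I_i)/\dx$ and reads
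\begin{align}
\rho_i^{n+1}&=\rho_i^n-\lambda\big(J_{i+1/2}^n-J_{i-1/2}^n\big)
 +\frac{\lambda c}{2}\big(\rho_{i+1}^n-2\rho_i^n+\rho_{i-1}^n\big),
 \label{scheme}\\
J_{i+1/2}^n&=a_{i+1/2}^n\,\frac{\rho_i^n+\rho_{i+1}^n}{2},\qquad
 a_{i+1/2}^n=\int_0^1a\big((1-\theta)u_i^n+\theta u_{i+1}^n\big)\,d\theta,
 \label{flux}\\
u_i^n&=\frac{(W'*\mu^n)(x_{i-1})+(W'*\mu^n)(x_i)}{2},\qquad
 \mu^n=\dx\sum_k\rho_k^n\,\delta_{x_k}.\label{field}
\end{align}
At each step only finitely many $\rho_i^n$ are nonzero. The approximate
solution is $\rho_\delta(t,x)=\rho_i^n$ on $[t_n,t_{n+1})\times I_i$.

Let us connect these formulas with the notation of \cite{JV}. Put
$\nu_i^n=(w*\rho_\delta(t_n))(x_i)$. From $W'=K-H$ we get
\begin{equation}\label{incr}
(W'*\mu^n)(x_i)-(W'*\mu^n)(x_{i-1})=\dx\,(\nu_i^n-\rho_i^n).
\end{equation}
Thus a sequence $S^n$ with slopes $(S_{i+1}^n-S_i^n)/\dx=(W'*\mu^n)(x_i)$ solves
the discrete elliptic equation of \cite{JV},
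\begin{equation}\label{ell}
-\frac{S_{i+1}^n-2S_i^n+S_{i-1}^n}{\dx^2}+\nu_i^n=\rho_i^n,
\end{equation}
and $u_i^n$ is its centered difference, denoted there by $\pa_xS_i^n$. Moreover
$a_{i+1/2}^n$ is the quotient $(A(u_{i+1}^n)-A(u_i^n))/(u_{i+1}^n-u_i^n)$
whenever the latter is defined.

\begin{remark}\label{rem:printed}
The scheme above departs from the formulas printed in \cite{JV} in three places.
\begin{enumerate}
\item[(a)] In formula (2.4) of \cite{JV} the flux difference is multiplied by
$\lambda/2$, whereas consistency requires $\lambda$. The last index of that
formula should also be $i-1$.
\item[(b)] When $u_{i+1}^n=u_i^n$, the velocity is set to $0$ in \cite{JV}. We
take the limit value $a(u_i^n)$ of the quotient.
\item[(c)] Equation \eqref{ell} determines $u^n$ up to a constant. In \cite{JV}
the solutions are assumed to stay supported in a bounded grid, and the constant
is fixed by $S_0^n=S_1^n=0$. Our proof covers this choice too, when the exact
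solution obeys the corresponding boundary condition; see
Remark~\ref{rem:bounded}.
\end{enumerate}
\end{remark}

\subsection{Numerical analysis}

We assume from now on that
\begin{equation}\label{CFL}
\lambda\le\frac{2}{3c},\qquad L\,\dx\le c,\qquad \dx\le1 .
\end{equation}
The first inequality is the CFL condition of \cite{JV}, and the other two hold
for $\dx$ small. The letter $C$ stands for constants depending only on $T$,
$M$, $c$, $a$ and $W$. Attractivity enters through the following consequence of
\eqref{hypa}:
\begin{equation}\label{oneside}
a(s')-a(s)\le\alpha\max(s'-s,0).
\end{equation}

\begin{lemma}\label{lem:pos}
For every $n$, the measure $\mu^n$ is nonnegative and has mass $M$.
\end{lemma}

\begin{proof}
The scheme conserves mass, and $\mu^0\ge0$. Suppose that $\mu^n\ge0$. Then
$|u_i^n|\le M\|W'\|_\infty$, so $|a_{i+1/2}^n|\le c$. By \eqref{incr},
$u_{i+1}^n-u_i^n\le M\|w\|_\infty\dx$ for all $i$, so \eqref{oneside} gives
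$a_{i+1/2}^n-a_{i-1/2}^n\le L\dx\le c$. As $\lambda c\le2/3$, the three
coefficients in
\begin{equation}\label{convex}
\begin{split}
\rho_i^{n+1}={}&\Big(1-\lambda c-\frac\lambda2\big(a_{i+1/2}^n-a_{i-1/2}^n\big)\Big)\rho_i^n\\
&+\frac\lambda2\big(c+a_{i-1/2}^n\big)\rho_{i-1}^n
 +\frac\lambda2\big(c-a_{i+1/2}^n\big)\rho_{i+1}^n
\end{split}
\end{equation}
are nonnegative.
\end{proof}

Let $M_i^n=\dx\sum_{k\le i}\rho_k^n$. For $t\in[t_n,t_{n+1})$ we set
$M_\delta(t)=F_{\mu^n}$, which equals $M_i^n$ on $I_i$. We denote by
$u_\delta(t)$ and $G(t)$ the continuous functions, affine on each cell, with
\[
u_\delta(t,x_i)=u_i^n,\qquad G(t,x_i)=\tfrac12\big(M_{i-1}^n+M_i^n\big).
\]
Then $|a(u_\delta)|\le c$, and $G(t)$ is nondecreasing from $0$ to $M$, with
slope $(\rho_i^n+\rho_{i+1}^n)/2$ on $I_i$. Therefore \eqref{flux} says exactly
that
\begin{equation}\label{key}
\dx\,J_{i+1/2}^n=\int_{I_i}a(u_\delta)\,\pa_xG\,dx .
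\end{equation}
If a measure $\sigma\ge0$ gives mass $\dx\rho_i^n$ to each $I_i$, then
$F_\sigma$ and $G(t)$ both lie in $[M_{i-1}^n,M_{i+1}^n]$ on $I_i$, whence
\begin{equation}\label{close}
\|F_\sigma-G(t)\|_{L^1}\le2M\dx .
\end{equation}
This applies to $\mu^n$, to $\rho_\delta(t)$ and, for $n=0$, to $\rho^{ini}$.
The next lemma is the discrete counterpart of \eqref{eqF}.

\begin{lemma}\label{lem:cons}
For $0<\tau\le T$ and $p\in C_c^1([0,\tau]\times\RR)$,
\[
\Big|D(G,p)+\iint a(u_\delta)\,\pa_xG\;p\Big|\le C\dx\,\|p\|_{C^1}.
\]
\end{lemma}

\begin{proof}
We may take $\|p\|_{C^1}=1$ and, by \eqref{close}, replace $D(G,p)$ by
$D(M_\delta,p)$. Let $t_N\le\tau<t_{N+1}$, and for $n<N$ let $p_i^n$ be the mean
of $p(t_{n+1},\cdot)$ on $I_i$. Summing \eqref{scheme} gives
$M_i^{n+1}-M_i^n=-\dt\,J_{i+1/2}^n+\frac c2\dt\,(\rho_{i+1}^n-\rho_i^n)$. With
\eqref{key} and a summation by parts, we find
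\begin{align*}
D(M_\delta,p)&=\dx\sum_{n<N}\sum_i\big(M_i^{n+1}-M_i^n\big)p_i^n\\
&=-\sum_{n<N}\sum_i\int_{t_n}^{t_{n+1}}\!\!\int_{I_i}a(u_\delta)\,\pa_xG\;p_i^n
 -\frac c2\,\dt\,\dx\sum_{n<N}\sum_i\rho_i^n\big(p_i^n-p_{i-1}^n\big).
\end{align*}
The last term is at most $cMT\dx/2$ in absolute value. In the first one we have
$\int|a(u_\delta)\pa_xG|\,dx\le cM$. So replacing $p_i^n$ by $p(t,x)$ costs at
most $cMT(\dx+\dt)$, and extending the time integral up to $\tau$ costs at most
$cM\dt$. Finally $c\,\dt\le\dx$.
\end{proof}

We can now prove Theorem~2.5 of \cite{JV}, together with a rate.

\begin{theorem}\label{th:main}
Assume \eqref{hypW} and \eqref{hypa}, and let $\rho^{ini}$ be a nonnegative,
compactly supported, bounded measure. Let $\rho$ be the duality solution of
\eqref{agg}, or more generally any weak solution. Under condition \eqref{CFL},
the solution of \eqref{scheme}--\eqref{field} satisfies
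\begin{equation}\label{rate}
\sup_{0\le t\le T}d\big(\rho_\delta(t),\rho(t)\big)\le C\sqrt{\dx}.
\end{equation}
In particular $\rho_\delta\to\rho$ in $\smes$ when $\dt,\dx\to0$ with
$\lambda\le2/(3c)$.
\end{theorem}

\begin{proof}
The function $E=F-G$ is bounded and has compact support in $[0,T]\times\RR$, so
$e(t)=\|E(t)\|_{L^1}$ is bounded. By \eqref{close}, $e(0)\le2M\dx$. Fix
$\tau\in(0,T]$.

\smallskip
{\it (i) The fields.} Let $t\in[t_n,t_{n+1})$. By \eqref{field} and $W'=K-H$,
the value of $u_\delta+G$ at $x_i$ is the mean of $(K*\mu^n)(x_{i-1})$ and
$(K*\mu^n)(x_i)$. Hence $(u_\delta+G)(t,x)$ is a convex combination of values of
$K*\mu^n$ at points within $2\dx$ of $x$. Since
$d(\mu^n,\rho(t))\le e(t)+2M\dx$ by \eqref{close}, the two bounds in \eqref{K}
give
\begin{equation}\label{fields}
\big\|u_\delta(t)-(V-G)(t)\big\|_\infty\le\|w\|_\infty\big(e(t)+4M\dx\big).
\end{equation}

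\smallskip
{\it (ii) The error equation.} The function $V-G$ is Lipschitz in $x$, so
\[
a(V-G)\,\pa_xG=-\pa_xA(V-G)+a(V-G)\,\pa_xV .
\]
Moreover $A(V-G)-A(V-F)=\beta E$, where
\[
\beta=\int_0^1a\big(V-(1-\theta)F-\theta G\big)\,d\theta .
\]
Subtracting the relation of Lemma~\ref{lem:cons} from \eqref{eqF}, we thus
obtain
\begin{equation}\label{error}
\int_\RR(Ep)(\tau)\le\int_\RR(Ep)(0)+\iint E\,(\pa_tp+\beta\,\pa_xp)
 +\iint r\,p+C\dx\,\|p\|_{C^1},
\end{equation}
with
\[
r=\big(a(V-G)-a(V-F)\big)\pa_xV+\big(a(u_\delta)-a(V-G)\big)\pa_xG .
\]
From \eqref{K}, \eqref{fields} and $\|\pa_xG(t)\|_{L^1}=M$ we get
\begin{equation}\label{source}
\|r(t)\|_{L^1}\le2L\,e(t)+4LM\dx .
\end{equation}
Clearly $|\beta|\le C$. Because $F$ and $G$ are nondecreasing in $x$, \eqref{K}
and \eqref{oneside} yield
\[
\beta(t,y)-\beta(t,x)\le L\,(y-x)\qquad\text{for }x<y .
\]

\smallskip
{\it (iii) The test function.} Let $\eta$ be a smooth even probability density
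supported in $[-1,1]$. For $0<\eps\le1$, put $\eta_\eps=\eps^{-1}\eta(\cdot/\eps)$
and $\varphi=\eta_\eps*\operatorname{sign}E(\tau)$, with
$\operatorname{sign}0=0$. Then $\varphi\in C_c^\infty(\RR)$, $|\varphi|\le1$ and
$|\varphi'|\le C/\eps$. A nondecreasing function going from $0$ to $M$ differs
from its translate by $y$ by $M|y|$ in $L^1$. Applying this to $F$ and $G$,
\begin{equation}\label{sign}
\int_\RR E(\tau)\,\varphi\ge e(\tau)-\|E(\tau)-\eta_\eps*E(\tau)\|_{L^1}
 \ge e(\tau)-2M\eps .
\end{equation}

Extend $\beta$ by $0$ for $t\notin[0,\tau]$ and mollify it in $(t,x)$. This
gives smooth functions $\beta_k\to\beta$ in $L^1_{loc}$, with $|\beta_k|\le C$
and $\pa_x\beta_k\le L$. Let $s\mapsto Z_k(s;t,x)$ solve $\dot Z=\beta_k(s,Z)$
with $Z(t)=x$, and set $p_k(t,x)=\varphi(Z_k(\tau;t,x))$. Then
$p_k\in C^1_c([0,\tau]\times\RR)$ and
\[
\pa_tp_k+\beta_k\,\pa_xp_k=0,\qquad p_k(\tau)=\varphi,\qquad|p_k|\le1 .
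\]
Since $0<\pa_xZ_k(\tau;t,x)=\exp\int_t^\tau\pa_x\beta_k(s,Z_k)\,ds\le\exp(LT)$,
we also have $\|p_k\|_{C^1}\le C/\eps$, uniformly in $k$.

\smallskip
{\it (iv) Conclusion.} Take $p=p_k$ in \eqref{error}. The second term on the
right is $\iint E(\beta-\beta_k)\pa_xp_k$, which tends to $0$ as $k\to\infty$.
By \eqref{source} and \eqref{sign}, what remains is
\[
e(\tau)\le2L\int_0^\tau e(t)\,dt+2M\eps+C\,\frac{\dx}{\eps}.
\]
With $\eps=\sqrt{\dx}$, Gronwall's lemma gives $e\le C\sqrt{\dx}$ on $[0,T]$,
and \eqref{rate} follows from \eqref{close}. For $\psi\in C_c^1(\RR)$, an
integration by parts gives
$|\int\psi\,d(\rho_\delta-\rho)(t)|\le C\|\psi'\|_\infty\sqrt{\dx}$. Such
functions are dense in $C_0(\RR)$ and all the masses equal $M$, so
$\rho_\delta\to\rho$ in $\smes$.
\end{proof}

Two weak solutions with the same initial datum are limits of the same
approximations. Theorem~\ref{th:main} therefore also proves their uniqueness.

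\begin{remark}\label{rem:bounded}
Consider the bounded grid $[x_0,x_{N_x}]$ of \cite{JV}, with the value of $c$
chosen there and the condition $S_0^n=S_1^n=0$. Suppose, as in that paper, that
the exact and numerical densities stay supported in the interior. Suppose also
that the exact potential satisfies the boundary condition imposed on the
numerical one, namely $(W'*\rho(t))(x_0)=0$. Then Theorem~\ref{th:main} holds
for this scheme as well.

Indeed, the only change is that $\kappa^n=(W'*\mu^n)(x_0)$ is subtracted from
every $u_i^n$. The differences $u_{i+1}^n-u_i^n$ keep their expression, and
$|u_i^n-\kappa^n|\le M(1+w_0)$ when $\mu^n\ge0$, by the bound on the oscillation
of $W'$. So Lemmas~\ref{lem:pos} and~\ref{lem:cons} are unchanged. As there is
no mass in $(-\infty,x_0]$, we have $V(t,x_0)=0$ and
\[
|\kappa^n|=\big|(K*\mu^n)(x_0)-V(t,x_0)\big|\le\|w\|_\infty\big(e(t)+2M\dx\big),
\qquad t\in[t_n,t_{n+1}).
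\]
This at most doubles the right-hand sides of \eqref{fields} and \eqref{source},
which affects only the constants.
\end{remark}

\section{Examples}\label{sec:ex}

The following explicit computations play no part in the proof.

\subsection{Sharpness of the order}

Take $a\equiv1$, $c=1$, $\lambda=1/2$, $x_0=0$ and $\rho^{ini}=\delta_0$, so
that $\rho(t)$ is the Dirac mass at the point $t$. The scheme becomes
$\rho_i^{n+1}=(\rho_i^n+\rho_{i-1}^n)/2$. Thus $\mu^n$ is the law of $\dx\,B_n$,
where $B_n$ is binomial with parameters $n$ and $1/2$. For $t_n=t>0$ fixed and
$\dx\to0$, the central limit theorem gives
\[
d(\mu^n,\rho(t))=\dx\;\mathbb E\,|B_n-n/2|\sim\sqrt{t\,\dx/\pi}.
\]
Since $d(\mu^n,\rho_\delta(t))\le\dx$, the exponent in \eqref{rate} cannot be
improved under \eqref{hypW}--\eqref{hypa}.

\subsection{Necessity of the corrections}

We restore, one at a time, the conventions listed in Remark~\ref{rem:printed}.

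\smallskip
{\it (a) The factor $\lambda/2$.} The scheme is then
\eqref{scheme}--\eqref{field} for the function $a/2$, with the same $c$. By
Theorem~\ref{th:main} it converges to $\rho(t/2)$ instead of $\rho(t)$.

\smallskip
{\it (b) The value $0$ for the velocity.} This is harmless if $w=0$, because
$u_{i+1}^n=u_i^n$ then forces $\rho_i^n=\rho_{i+1}^n=0$. In general it destroys
convergence. Take $a\equiv1$, $c=1$, $\lambda=1/2$, $w=1$ on $[-2,2]$,
$\rho^{ini}=\mathbf 1_{[0,1]}$, and $x_i=i/N$ with $N$ a multiple of $4$. The
velocities belong to $\{0,1\}$, so $\rho_i^n\ge0$ by \eqref{convex}. For
$n\le N/4$ the numerical support lies in $[-1/4,5/4]$, hence $\nu_i^n=1$ for
$0\le i\le N$. Using \eqref{incr}, we find by induction that $\rho_i^n=1$ for
$n\le i\le N-1-n$, and that the flux is $0$ instead of $1$ at the $N-1-2n$
interfaces between these cells. The center of mass therefore moves with speed
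\[
\dx\sum_iJ_{i+1/2}^n\le\frac12+\frac1N
\]
up to time $1/8$. The exact solution is translated with speed $1$. As the
supports remain bounded, $\rho_\delta(1/8)$ does not converge to $\rho(1/8)$.

\smallskip
{\it (c) A boundary condition which the solution does not satisfy.} Take
$W=-|x|/2$ and $a=\mathrm{id}$, so that $W'*\rho=M/2$ to the left of the
support. Imposing $S_0^n=S_1^n=0$ there subtracts $M/2$ from $u_i^n$. This is
the scheme \eqref{scheme}--\eqref{field} for the function $s\mapsto s-M/2$, with
$c=M$. By Theorem~\ref{th:main} its limit is $\rho(t)$ translated by $-Mt/2$.

\end{document}
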